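\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\wt}{\widetilde}
\newcommand{\tf}{[\tfrac1p]}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\HTlog}{HTlog}
\DeclareMathOperator{\Gal}{Gal}
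\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{The cokernel of the Hodge--Tate logarithm\\ over perfectoid fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heuer's Hodge--Tate logarithm $\Pic_v(X)\to H^0(X,\Omega^1_X)\{-1\}$ is defined for every smooth rigid space $X$ over a perfectoid field $K\supseteq\Q_p$. It is known to be surjective for proper spaces and for curves if $K$ is algebraically closed. We compute its cokernel for arbitrary $K$. For proper $X$, it is the maximal divisible subgroup of the $p$-primary algebraic Brauer group. For separated curves, it is the whole $p$-part of the Brauer group.

It follows that Heuer's surjectivity theorem holds over $K$ if and only if all finite extensions of $K$ have degree prime to $p$. We also describe the image in terms of periods.
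\end{abstract}

\section{Introduction}
Fix a prime $p$ and a perfectoid field $K$ containing $\Q_p$. A smooth rigid space $X$ over $K$ has in general more line bundles in the $v$-topology than in the analytic topology. Heuer \cite[Theorem 1.3]{Heu22} has shown that the difference is measured by differentials: With $\wt\Omega^1:=\Omega^1_X\{-1\}$, there is a natural exact sequence
\begin{equation}\label{eq:Heuer}
0\to \Pic_{\an}(X)\to \Pic_v(X)\xrightarrow{\HTlog} H^0(X,\wt\Omega^1).
\end{equation}
He also proves that $\HTlog$ is surjective if $X$ is proper or a paracompact curve, provided that $K$ is algebraically closed. This leaves out, for instance, the completed cyclotomic extension of $\Q_p$, and so the following part of \cite[Question 1.2]{Heu22} remains.

\begin{Question}\label{q}
What are the image and cokernel of $\HTlog$ for proper spaces and for curves when $K$ is not algebraically closed?
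\end{Question}

\subsection{The Hodge--Tate logarithm and the Brauer group}
Write $\Br(X):=H^2_{\et}(X,\O^\times)$. Let $\Br_1(X)$ be the subgroup of classes killed by some finite extension of $K$. Let $\Br(X)\{p\}$ be the subgroup of classes whose restriction to every affinoid open is killed by a power of $p$. For a quasi-compact curve, this is just $\Br(X)[p^\infty]$. The subscript ``div'' denotes the maximal divisible subgroup. Our main result completes \eqref{eq:Heuer} on the right, with no further assumption on $K$:

\begin{Theorem}\label{t:main}
Let $X$ be a smooth rigid space over any perfectoid field $K\supseteq \Q_p$.
\begin{enumerate}
\item If $X$ is proper, there is a natural exact sequence
\[0\to \Pic_{\an}(X)\to \Pic_v(X)\xrightarrow{\HTlog} H^0(X,\wt\Omega^1)\to \Br_1(X)[p^\infty]_{\mathrm{div}}\to 0.\]
\item If $X$ is separated and of pure dimension $1$, there is a natural exact sequence
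\[0\to \Pic_{\an}(X)\to \Pic_v(X)\xrightarrow{\HTlog} H^0(X,\wt\Omega^1)\to \Br(X)\{p\}\to 0.\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
In part 1, $X$ need not be algebraic, and we prove the statement in all cohomological degrees (Theorem~\ref{t:proper}). If $X$ is projective and geometrically connected with Picard variety $A$, the last term is the quotient of the Weil--Ch\^atelet group $H^1(K,A)[p^\infty]$ by a finite subgroup (Corollary~\ref{c:WC}). In part 2, $X$ need not be quasi-compact. Neither ``proper'' nor ``separated'' can be dropped (Example~\ref{ex:sharp}).
\end{Remark}

As an application, we find the exact range of validity of \cite[Theorem 1.3.2]{Heu22}:

\begin{Corollary}\label{c:fields}
For a perfectoid field $K\supseteq\Q_p$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every finite extension of $K$ has degree prime to $p$.
\item $\HTlog$ is surjective for all smooth proper spaces and all smooth paracompact curves over $K$.
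\item $\HTlog$ is surjective for all abelian varieties over $K$.
\item $\HTlog$ is surjective for all geometrically connected smooth projective curves over $K$.
\end{enumerate}
\end{Corollary}

\subsection{The image in terms of periods}
Let $C$ be a completed algebraic closure of $K$, let $G$ be the absolute Galois group of $K$, and let $X$ be smooth and proper. For $T=H^1_{\et}(X_C,\Z_p)$, we have the Hodge--Tate sequence
\[0\to H^1_{\an}(X_C,\O)\to T\otimes C\to H^0(X_C,\wt\Omega^1)\to 0.\]
Let $\Lambda$ be the largest torsionfree quotient of the $\Z_p$-module $T$ such that the first term maps to zero in $\Lambda\otimes C$. We obtain a period map $\per\colon H^0(X,\wt\Omega^1)\to(\Lambda\otimes C)^G$. The differentials whose periods are logarithms over $K$ form the group
\[P(X):=\per^{-1}\Big(\log\big((\Lambda\otimes(1+\m_C))^G\big)\Big).\]

\begin{Theorem}\label{t:periods}
Let $X$ be a smooth proper rigid space over $K$.
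\begin{enumerate}
\item The image of $\HTlog$ contains $P(X)$, and $H^0(X,\wt\Omega^1)/P(X)\cong H^1(G,\Lambda\otimes\mu_{p^\infty})$. In particular, $\HTlog$ is surjective if $\Lambda=0$.
\item Assume that $X$ is projective and connected with $X(K)\neq\emptyset$, and that the residue field of $K$ is algebraic over $\mathbb F_p$ or algebraically closed. Then $P(X)$ has finite index in the image of $\HTlog$. If $X$ is a curve, the two are equal.
\end{enumerate}
\end{Theorem}

For example, on a Tate curve over the completion of $\Q_p(\mu_{p^\infty})$, the differential $a\,dt/t$ comes from a $v$-line bundle if and only if $a\in\log(1+\m_K)$ (Example~\ref{ex:Tate}).

\subsection{Earlier work and strategy}
The sequence \eqref{eq:Heuer} has been refined in several ways. For proper $X$, Heuer \cite{Heu21a} upgraded it to a short exact sequence of Picard functors, and Gerth \cite{Ger24} extended this to all degrees and to more general coefficients. Gerth's result holds over any perfectoid field, but as a statement about \'etale sheaves. It shows that a given differential lies in the image of $\HTlog$ after some finite extension of $K$, which essentially gives the upper bound for the cokernel in Theorem~\ref{t:main}.1. What is new here is that this bound is attained.

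The closest precedent we know for Theorem~\ref{t:main}.2 is the description by Ansch\"utz--Heuer--Le Bras \cite[Theorem 5.2]{AHLB22}, following Sen, of the analogous cokernel for $\Spa(F)$, where $F$ is a discretely valued $p$-adic field. For non-proper spaces of dimension $\geq 2$, there is already a cokernel over $C$. It has been studied for Stein spaces by Ertl--Gilles--Nizio\l\ \cite{EGN24} and Gilles--Junger \cite{GJ26}, and we do not address it.

The Brauer classes in Theorem~\ref{t:main} come from $H^1(G,H^1_{\et}(X_C,\mu_{p^\infty}))$, and we have to show that they die in the $v$-topology. By an argument modelled on the vanishing theorem of Coates--Greenberg \cite{CG96} for formal groups over deeply ramified fields, they die when $\mu_{p^\infty}$ is enlarged to the principal units modulo a small subgroup. The small subgroup contributes only bounded torsion, which does not affect divisible groups. No representability of the Picard functor is needed. For curves that are not quasi-compact, we add an approximation argument in which we cut the curve along annuli and glue in discs.

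\subsection*{Notation}
Rigid spaces are viewed as adic spaces, and a curve is a smooth rigid space of pure dimension~$1$. We write $\m$ and $\m_C$ for the maximal ideals of $\O_K$ and $\O_C$, and $\m_r:=\{x\in C:|x|<|p|^r\}$ for $r>0$. Tensor products of $\Z_p$-modules are over $\Z_p$. We set $\mu:=\mu_{p^\infty}$ and $U:=1+\m\O^+$, and we denote by $\nu\colon X_v\to X_{\et}$ the natural morphism of sites. Cohomology without an index is \'etale or Galois cohomology.

We use two standard properties of $K$, which it shares with its finite extensions \cite{Sch12}. First, $\Tr(\m_L)=\m$ for every finite extension $L|K$. Second, $G$ has $p$-cohomological dimension $\leq 1$, by tilting. Thus $H^1(G,-)$ is right-exact on discrete $p$-primary modules, and it sends the divisible ones to divisible groups.

\section{Brauer classes in the $v$-topology}
In this section, $X$ is a smooth rigid space over $K$ and $n\geq1$.

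\subsection{The boundary map}
We recall the following from \cite[Lemmas 2.18, 2.23, Proposition 2.25]{Heu22}. The sequence
\begin{equation}\label{eq:log}
1\to\mu\to U\xrightarrow{\log}\O\to 0
\end{equation}
is exact on $X_{\et}$ and on $X_v$, and $\exp\colon p^2\O^+\cong 1+p^2\O^+$ is a partial splitting. We have $R\nu_*\mu=\mu$ and $R^i\nu_*\O=\Omega^i_X\{-i\}$. Moreover, $R\nu_*(\O^\times/U)=\O^\times/U$ by \cite[\S2]{Heu21b}. In degrees $\leq1$, which suffice for Theorem~\ref{t:main}, this is \cite[Lemma 2.22]{Heu22}.

Hence for each of $\mathcal F=\O,U,\O^\times$, the cone of $\mathcal F\to R\nu_*\mathcal F$ is the same complex $\mathcal Q:=\tau_{\geq1}R\nu_*\O$. We get exact sequences
\begin{gather}
H^n_v(X,\O)\xrightarrow{\HT}H^n(X,\mathcal Q)\to H^{n+1}(X,\O)\to H^{n+1}_v(X,\O),\label{eq:add}\\
H^n_v(X,\O^\times)\xrightarrow{\HTlog}H^n(X,\mathcal Q)\xrightarrow{\ \delta\ } H^{n+1}(X,\O^\times)\to H^{n+1}_v(X,\O^\times).\label{eq:mult}
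\end{gather}
For $n=1$ we have $H^1(X,\mathcal Q)=H^0(X,\wt\Omega^1)$, and \eqref{eq:mult} continues \eqref{eq:Heuer} as in \cite[Theorem 2.29]{Heu22}. Our task is therefore to find the image of $\delta$. Let
\[H^n_v(X,\O)\xrightarrow{\ \partial\ }H^{n+1}(X,\mu)\xrightarrow{\ \iota\ }H^{n+1}(X,\O^\times)\]
be the boundary map of \eqref{eq:log} and the map induced by $\mu\subseteq\O^\times$.

\begin{Lemma}\label{l:delta}
We have $\delta\circ\HT=\iota\circ\partial$.
\end{Lemma}
\begin{proof}
Choose a short exact sequence of injective resolutions of \eqref{eq:log} on $X_v$ and apply $\nu_*$ to get $0\to I'\to I\to I''\to0$. The \'etale sheaves $\mu\subseteq U$ are subcomplexes of $I$. Since $\mu\to I'$ is a quasi-isomorphism, so are $I/\mu\to I''=R\nu_*\O$ and $I/U\to I''/\O=\mathcal Q$. Now compare the boundary maps of $0\to\mu\to I\to I/\mu\to0$ and $0\to U\to I\to I/U\to 0$, and compose with $U\to\O^\times$.
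\end{proof}

If $X$ is quasi-compact and quasi-separated (qcqs), the Kummer sequence gives
\begin{equation}\label{eq:Kummer}
0\to H^n(X,\O^\times)\otimes_\Z\Q_p/\Z_p\xrightarrow{\ \kappa\ }H^{n+1}(X,\mu)\xrightarrow{\ \iota\ }H^{n+1}(X,\O^\times)[p^\infty]\to0.
\end{equation}
In this case, let $N$ be a discrete $p$-primary $G$-module, viewed as a sheaf on $X_{\et}$. Then $H^i(X_C,N)=\varinjlim_LH^i(X_L,N)$ over the finite extensions $L|K$ \cite[Proposition 14.9]{Sch17}, and the Hochschild--Serre spectral sequence reduces to exact sequences, natural in $N$,
\begin{equation}\label{eq:HS}
0\to H^1(G,H^n(X_C,N))\to H^{n+1}(X,N)\to H^{n+1}(X_C,N)^G\to 0.
\end{equation}

\subsection{Galois cohomology of formal groups}
The next two lemmas are a version with coefficients of the theorem of Coates--Greenberg.

\begin{Lemma}\label{l:linear}
Let $N$ be a $p$-primary $\O_C$-module with a discrete semilinear $G$-action such that $\m N=N$. Then $H^1(G,N)=0$.
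\end{Lemma}
\begin{proof}
Any cocycle $c$ is inflated from some finite quotient $\Gal(L|K)$. Given $\epsilon\in\m$, choose $a\in\O_L$ of trace $\epsilon$ and set $b=\sum_\tau\tau(a)c(\tau)$. Then $b-\sigma b=\epsilon c(\sigma)$. Thus $\m$ kills $H^1(G,N)$. The surjection $\bigoplus_{\epsilon\in\m}N\to N$, $(x_\epsilon)\mapsto\sum\epsilon x_\epsilon$, therefore induces the zero map on $H^1$. By right-exactness, this map is also surjective.
\end{proof}

\begin{Lemma}\label{l:CG}
Let $H$ be a commutative formal Lie group over $\O_C$ with a semilinear $G$-action such that $E_H:=H(\m_C)/H(\m_2)$ is a discrete $G$-module. Let $T$ be a $\Z_p[G]$-module such that $T/p^k$ is discrete for all $k$. Then $H^1(G,T\otimes E_H)=0$.
\end{Lemma}
\begin{proof}
The subgroups $H(\m_r)$ for $r=2,1,\frac12,\frac14,\dots$ define an exhaustive $G$-stable filtration of $E_H$. Its graded pieces are
\[H(\m_r)/H(\m_{2r})=\Lie H\otimes_{\O_C}\m_r/\m_{2r}.\]
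Their tensor products with $T$ satisfy the assumptions of Lemma~\ref{l:linear}. The claim follows because $H^1(G,T\otimes-)$ is right-exact and commutes with filtered colimits.
\end{proof}

\subsection{Divisible classes}
Let $X$ be qcqs and set $T:=H^n_v(X_C,\Z_p)$. Then $T/p^k\subseteq H^n(X_C,\Z/p^k)$ is a discrete $G$-module. Any element of a discrete $p$-primary $G$-module $N$ defines a map $\Z_p\to N$ on $X_C$. This gives a $G$-equivariant map $T\otimes N\to H^n(X_C,N)$, natural in $N$. For $N=\mu$ it is injective, and via \eqref{eq:HS} it induces
\[j\colon H^1(G,T\otimes\mu)\to H^1(G,H^n(X_C,\mu))\subseteq H^{n+1}(X,\mu).\]
The following is the key step in both parts of Theorem~\ref{t:main}.

\begin{Proposition}\label{p:key}
If $X$ is qcqs and $\dim_KH^{n+1}_v(X,\O)<\infty$, then $\im j\subseteq\im\partial$. In particular, $\iota(\im j)\subseteq\im\delta$.
\end{Proposition}
\begin{proof}
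We first show that $M^+:=H^{n+1}_v(X,p^2\O^+)$ has bounded torsion. Since $X_v$ is replete, we have $\O^+=R\varprojlim\O^+/p^k$, so $M^+$ is derived $p$-complete. Since $X$ is qcqs, $M^+\tf=H^{n+1}_v(X,\O)$. Choose a map $\O_K^m\to M^+$ that is an isomorphism after inverting $p$. Its cokernel is derived $p$-complete and $p$-power torsion, and by \cite{Bha19} any such module is killed by some $p^e$. The torsion of $M^+$ injects into this cokernel, so it is also killed by $p^e$.

Let $E:=(1+\m_C)/(1+\m_2)$. This is the stalk of the sheaf $U/(1+p^2\m\O^+)$ on $\Spa(K)_{\et}$. On $X_v$, the natural map $\mu\to U/(1+p^2\O^+)$ thus factors through $E$. Lemma~\ref{l:CG} for $H=\widehat\G_m$ gives $H^1(G,T\otimes E)=0$. By naturality of \eqref{eq:HS}, it follows that $\im j$ maps to zero in $H^{n+1}(X,E)$, and hence in $H^{n+1}_v(X,U/(1+p^2\O^+))$.

Consequently, the image of any $\alpha\in\im j$ in $H^{n+1}_v(X,U)$ is of the form $\exp(y)$ with $y\in M^+$. Applying $\log$, which kills $\mu$, we see that $y$ vanishes in $M^+\tf$. Thus $p^ey=0$. The image of $\im j$ in $H^{n+1}_v(X,U)$ is therefore killed by $p^e$. It is also divisible, because $T\otimes\mu$ is. Hence it is zero, which by \eqref{eq:log} means that $\im j\subseteq\im\partial$. The last claim follows from Lemma~\ref{l:delta}.
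\end{proof}

\section{The proper case}
By \eqref{eq:mult}, Theorem~\ref{t:main}.1 is the case $n=1$ of the following result. For $K=C$, it says that $H^{n+1}(X,\O^\times)\to H^{n+1}_v(X,\O^\times)$ is injective, which is due to Heuer for $n=1$ and to Gerth \cite{Ger24} in general.

\begin{Theorem}\label{t:proper}
Let $X$ be smooth and proper over $K$ and let $n\geq1$. Let $N\subseteq H^{n+1}(X,\O^\times)[p^\infty]$ be the subgroup of classes killed by a finite extension of $K$. Then
\[\ker\big(H^{n+1}(X,\O^\times)\to H^{n+1}_v(X,\O^\times)\big)=N_{\mathrm{div}}.\]
\end{Theorem}
\begin{proof}
The left hand side is $\im\delta$. Let $T=H^n_v(X_C,\Z_p)$ and $M=H^n(X_C,\mu)$. By \cite[Theorem 5.1]{Sch13}, the groups $H^i(X_C,\Z/p^k)$ are finite and $T\otimes C=H^n_v(X_C,\O)$. In particular, $T$ is finitely generated and $M/(T\otimes\mu)$ is finite.

We start with the inclusion $\subseteq$, adapting the argument of \cite[\S4.4]{Heu22}. The Hodge--Tate spectral sequence of $X_C$ degenerates \cite[Theorem 13.3.(ii)]{BMS18}, so the composition
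\[H^{n+1}(X,\O)\to H^{n+1}(X_C,\O)\to H^{n+1}_v(X_C,\O)\]
is injective. By \eqref{eq:add}, the map $\HT$ is then surjective, and $\im\delta=\iota(\im\partial)$ by Lemma~\ref{l:delta}. This group is $p$-primary, and it is divisible as a quotient of a $K$-vector space. Each $u\in1+\m_C$ defines a map $\Z_p\to U$, $a\mapsto u^a$, on $X_C$. These combine to give
\begin{equation}\label{eq:lift}
T\otimes(1+\m_C)\to H^n_v(X_C,U)\xrightarrow{\log}H^n_v(X_C,\O)=T\otimes C.
\end{equation}
The composition is $\mathrm{id}\otimes\log$, which is surjective. Hence $\partial=0$ over $C$. So every class in $\im\partial$ dies on $X_C$, and therefore on some $X_L$. This shows $\im\delta\subseteq N_{\mathrm{div}}$.

For the converse, it suffices to find an integer $e\geq1$ with $eN\subseteq\im\delta$. For $L|K$ finite, let $S_L\subseteq H^{n+1}(X_C,\mu)$ be the image of $H^n(X_L,\O^\times)\otimes_\Z\Q_p/\Z_p$ under $\kappa$. The $S_L$ form a directed family of divisible subgroups of a group of finite corank, so there is a largest one. We fix $L$ for which it is attained.

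Let $\beta\in N$ and write $\beta=\iota(\alpha)$. By \eqref{eq:Kummer} over a field that kills $\beta$, the restriction of $\alpha$ to $X_C$ lies in $S_L$. So there is $z$ such that $\alpha|_{X_L}-\kappa(z)\in H^{n+1}(X_L,\mu)$ is geometrically trivial. The same is then true for its corestriction $[L:K]\alpha-\cores\kappa(z)$, which thus lies in $H^1(G,M)$ by \eqref{eq:HS}. As $\iota$ commutes with corestriction and kills $\kappa(z)$, we get
\[[L:K]\beta\in\iota(H^1(G,M)).\]
Let $p^m$ be the order of $M/(T\otimes\mu)$. Then $p^mH^1(G,M)\subseteq\im j$. Finally, $H^{n+1}_v(X,\O)$ is finite dimensional since $X$ is proper and the sheaves $R^i\nu_*\O$ are coherent. By Proposition~\ref{p:key}, we can take $e=p^m[L:K]$.
\end{proof}

\begin{Corollary}\label{c:WC}
Let $X$ be smooth, projective and geometrically connected with Picard variety $A$. Then the cokernel of $\HTlog$ is the quotient of the divisible group $H^1(K,A)[p^\infty]$ by a finite subgroup. In particular, $\HTlog$ is surjective if and only if $H^1(K,A)[p^\infty]=0$.
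\end{Corollary}
\begin{proof}
For $i\geq 2$, the group $H^i(G,\overline K^\times)$ has no $p$-torsion, since $H^i(G,\mu_p)=0$. The Hochschild--Serre sequence for $\O^\times$ and GAGA therefore give $\Br_1(X)[p^\infty]=H^1(G,\Pic X_{\overline K})[p^\infty]$. Let $\NS$ be the geometric N\'eron--Severi group and consider the exact sequence
\[\NS^G\to H^1(K,A)\to H^1(G,\Pic X_{\overline K})\to H^1(G,\NS).\]
As $\NS$ is finitely generated, the first map has finite image and the last term has finite exponent. The group $H^1(K,A)[p^\infty]$ is a quotient of $H^1(G,A[p^\infty])$, so it is divisible. Its image is thus $\Br_1(X)[p^\infty]_{\mathrm{div}}$.
\end{proof}

\section{The case of curves}
In this section $n=1$. We fix a basis of $K\{-1\}$ and use it to identify $\wt\Omega^1$ with $\Omega^1$.

\subsection{Quasi-compact curves}
\begin{Lemma}\label{l:local}
On a paracompact curve $X$, a class in $\Br(X)$ that vanishes on an open cover is zero.
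\end{Lemma}
\begin{proof}
Use the Leray sequence of $r\colon X_{\et}\to X_{\an}$. We have $R^1r_*\O^\times=0$ by \'etale descent of line bundles, and $H^2_{\an}(X,\O^\times)=0$ for dimension reasons \cite[Lemma 4.1]{Heu22}.
\end{proof}

\begin{Proposition}\label{p:qc}
If $X$ is a quasi-compact separated curve, then $\im\delta=\Br(X)[p^\infty]$.
\end{Proposition}
\begin{proof}
We may assume that $X$ is connected. Then it is affinoid or projective \cite[Th\'eor\`eme~2]{FM86}. In both cases, $H^2(X,\O)=0$ and $H^2_v(X,\O)$ is finite dimensional. So $\HT$ is surjective, and $\im\delta\subseteq\Br(X)[p^\infty]$ by Lemma~\ref{l:delta}. By Proposition~\ref{p:key} and \eqref{eq:Kummer}, it remains to show
\begin{equation}\label{eq:span}
H^2(X,\mu)=\im j+\im\kappa .
\end{equation}

Let $X$ be projective. Then $H^1(X_C,\mu)=T\otimes\mu$. Moreover, for any closed point $x$, the subgroup $\kappa(\O(x)\otimes\Q_p/\Z_p)$ surjects onto $H^2(X_C,\mu)^G=\Q_p/\Z_p$. Thus \eqref{eq:span} follows from \eqref{eq:HS}.

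Let $X$ be affinoid. Each component of $X_C$ is a subdomain of a connected smooth projective curve \cite[Theorem 1.1]{vdP80}. Any divisor on it extends to a divisor of degree zero by adding points in the complement. So $\Pic(X_C)$ is a quotient of the points of a product of Jacobians, and is divisible. As $\Br(X_C)=0$ \cite[Lemma 4.2]{Heu22}, the Kummer sequence gives $H^2(X_C,\Z/p^k)=0$ for all $k$. Hence the system $H^1(X_C,\Z/p^k)$ has surjective transition maps, and $T$ surjects onto each of its terms. It follows that $T\otimes\mu=H^1(X_C,\mu)$, and \eqref{eq:HS} becomes
\begin{equation}\label{eq:affinoid}
H^2(X,\mu)=H^1(G,H^1(X_C,\mu))=\im j.
\end{equation}
This proves \eqref{eq:span}.
\end{proof}

\begin{Lemma}\label{l:kernel}
\begin{enumerate}
\item For the closed unit disc $B$ over $K$, we have $\Br(B)[p^\infty]=0$.
\item For any function $f$ on a quasi-compact curve, we have $\delta(df)=0$.
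\item If $X$ is an affinoid curve, then $\ker\delta$ is open in the Banach space $\Omega^1(X)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\Pic(B_C)=0$ and $\O^\times(B_C)=C^\times\cdot U(B_C)$. So $H^1(B_C,\mu)$ consists of the Kummer classes of $u\otimes p^{-k}$ with $u\in U(B_C)$. Such a class is the image of $p^{-k}\log u$ under the boundary map $\O(B_C)\to H^1(B_C,\mu)$ of \eqref{eq:log}. Thus $H^1(B_C,\mu)$ is a quotient of $C\langle t\rangle/p^2\O_C\langle t\rangle$. By Lemma~\ref{l:linear} and \eqref{eq:affinoid}, we get $H^2(B,\mu)=0$. This proves part 1. Part 2 follows by functoriality, since $df$ is pulled back from a closed disc.

For part 3, let $\Omega^+\subseteq\Omega^1(X)$ be the image of $H^1_v(X,p^2\O^+)$ under $\HT$. The exponential shows that $\partial$ vanishes on $H^1_v(X,p^2\O^+)$, so $\Omega^+\subseteq\ker\delta$. Now $\Omega^+$ is an $\O^+(X)$-submodule with $\Omega^+\tf=\Omega^1(X)$. It therefore contains the image of $\O^+(X)^m$ under some linear surjection $\O(X)^m\to\Omega^1(X)$, and is open by the Open Mapping Theorem.
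\end{proof}

\subsection{Cutting along annuli}
To pass to an infinite union of affinoids, we need to control a preimage under $\delta$ on the locus where the Brauer class vanishes. In this subsection, topological terms refer to the associated Berkovich spaces. We refer to \cite{Duc24} for the structure theory of analytic curves.

\begin{Proposition}\label{p:cut}
Let $Y\subseteq Y'\subseteq X$ be affinoid subdomains of an affinoid curve $X$ such that $Y'$ is a neighbourhood of $Y$. Let $\beta\in\Br(X)[p^\infty]$ vanish on $Y'$. Then $\beta=\delta(\eta)$ for some $\eta\in\Omega^1(X)$ with $\eta|_Y\in d\O(Y)$.
\end{Proposition}

For the proof, we need to know that oriented annuli have no twisted forms over $K$, apart from a change of radii.

\begin{Lemma}\label{l:annulus}
Let $L|K$ be finite Galois with group $\Gamma$. Let $A$ be an affinoid over $K$ with $A_L=\{r\leq|t|\leq s\}$, where $r<s$. Assume that the function $|t|$ is $\Gamma$-invariant. Then there are $c\in L^\times$ and $t'\in\O(A)$ with $|t'|=|ct|$ such that $t'$ identifies $A$ with the annulus of radii $|c|r$ and $|c|s$ over $K$.
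\end{Lemma}
\begin{proof}
For $\sigma\in\Gamma$, the unit $\sigma(t)/t$ has constant absolute value. It is thus of the form $c_\sigma u_\sigma$ with $c_\sigma\in L^\times$ and $\|u_\sigma-1\|<1$. The $c_\sigma$ define a cocycle in $L^\times/(1+\m_L)$. This module is uniquely $p$-divisible as $L$ is perfectoid, so its $H^1$ has no $p$-torsion. By Hilbert 90, its $H^1$ injects into $H^2(\Gamma,1+\m_L)$, which is $p$-primary. So the cocycle is a coboundary. After replacing $t$ by a suitable $ct$, there is thus $\lambda<1$ with $\|\sigma(t)/t-1\|\leq\lambda$ for all $\sigma$.

Choose $a\in L$ of trace $1$ with $|a|\lambda<1$, and set $t':=\sum_\sigma\sigma(at)\in\O(A)$. Then
\[t'/t-1=\textstyle\sum_\sigma\sigma(a)\big(\sigma(t)/t-1\big)\]
has norm $<1$. Hence $t'$ is again a coordinate on $A_L$. The morphism from $A$ to the annulus defined by $t'$ is an isomorphism over $L$, and so it is one over $K$.
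\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cut}]
Only finitely many branches of $X$ leave $Y$. By semistable reduction, there is a finite Galois extension $L|K$ such that the branches leaving $Y_L$ are represented by disjoint open annuli
\[R_i=\{1<|t_i|<\rho\}\subseteq Y'_L\setminus Y_L\]
over $L$, attached to $Y_L$ at their inner ends, with $Y_L\cup\bigcup R_i$ open in $X_L$. After decreasing $\rho$, the Galois group permutes the $R_i$ together with the functions $|t_i|$, as these are determined by the branches. Choose $1<r<s'<s<\rho$ in $|K^\times|$. The compact analytic domains
\[Y_L\cup\bigcup\{|t_i|\leq s'\},\qquad X_L\setminus\Big(Y_L\cup\bigcup\{|t_i|<r\}\Big),\qquad\bigsqcup\{r\leq|t_i|\leq s\}\]
are Galois stable. They descend to quasi-compact subdomains $X'$, $X''$ and $A$ of $X$, respectively. We have $X=X'\cup X''$ and $Y\subseteq X'\subseteq Y'$, as well as $X'\cap X''\subseteq A\subseteq X''\cap Y'$.

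Apply Lemma~\ref{l:annulus} to each connected component of $A$ over its field of constants. By filling in the inner hole of each annulus, we embed $A$ into a disjoint union $D$ of closed discs over finite extensions of $K$. Glue $X''$ and $D$ along $A$ to obtain a quasi-compact curve $Z$ over $K$. It is Hausdorff, and each point has a neighbourhood inside $X''$ or inside $D$, so $Z$ is separated.

Since $\beta|_A=0$, the Mayer--Vietoris sequence gives $\beta_Z\in\Br(Z)$ that restricts to $\beta$ on $X''$ and to $0$ on $D$. It is $p$-power torsion by Lemma~\ref{l:local}. By Proposition~\ref{p:qc}, we can write $\beta_Z=\delta(\eta_Z)$. Let $D'\subseteq D$ be the union of the strictly smaller discs that correspond to $s'$. Then $\eta_Z|_{D'}=df$ for some $f\in\O(D')$, and $D'\cap X''=X'\cap X''$.

As $H^1_{\an}(X,\O)=0$, we can write $f=f'-f''$ on $X'\cap X''$ with $f'\in\O(X')$ and $f''\in\O(X'')$. The differentials $df'$ on $X'$ and $\eta_Z+df''$ on $X''$ then glue to some $\eta\in\Omega^1(X)$, which is exact on $Y$. By Lemma~\ref{l:kernel}.2, the class $\delta(\eta)$ agrees with $\beta$ on $X'$ and on $X''$. By Lemma~\ref{l:local}, it equals $\beta$.
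\end{proof}

\subsection{General curves}
\begin{proof}[Proof of Theorem~\ref{t:main}.2]
Proposition~\ref{p:qc} shows that $\im\delta\subseteq\Br(X)\{p\}$. For the converse, it allows us to assume that $X$ is connected and not proper. By a theorem of Liu--van der Put \cite[\S3]{LvdP95}, such a separated curve is paracompact and quasi-Stein. So $X$ is an increasing union of affinoids $X_0\subseteq X_1\subseteq\dots$ such that $\O(X)\to\O(X_m)$ and $\Omega^1(X)\to\Omega^1(X_m)$ have dense image. Passing to a subsequence, we can arrange that $X_{m+1}$ is a neighbourhood of $X_m$. Fix a Banach norm on each $\Omega^1(X_m)$.

Let $\beta\in\Br(X)\{p\}$. We construct $\omega_m\in\Omega^1(X)$ for $m\geq1$ such that
\[\delta(\omega_m)=\beta\ \text{ on }X_m,\qquad \|\omega_{m+1}-\omega_m\|\leq2^{-m}\ \text{ on }X_0,\dots,X_{m-1}.\]
The form $\omega_1$ exists by Proposition~\ref{p:qc}, Lemma~\ref{l:kernel}.3 and density. Given $\omega_m$, we apply Proposition~\ref{p:cut} to $X_{m-1}\subseteq X_m\subseteq X_{m+1}$. It gives $\eta\in\Omega^1(X_{m+1})$ with $\delta(\eta)=\beta-\delta(\omega_m)$ and $\eta|_{X_{m-1}}=df$. Subtracting $dg$ for some $g\in\O(X)$ close to $f$, we make $\eta$ as small as we like on $X_{m-1}$. We then replace $\eta$ by a sufficiently close element of $\Omega^1(X)$. By Lemma~\ref{l:kernel}, neither step changes $\delta(\eta)$ on $X_{m+1}$. We set $\omega_{m+1}=\omega_m+\eta$.

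The $\omega_m$ converge to some $\omega\in\Omega^1(X)$. Since $\ker\delta$ is open on each $X_m$, we have $\delta(\omega)=\beta$ on each $X_m$. By Lemma~\ref{l:local}, this holds on $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fields}]
Assume (a). For proper $X$, restriction and corestriction show that $\Br_1(X)[p^\infty]=0$, so $\HTlog$ is surjective. For a paracompact curve, $\delta$ vanishes on every affinoid open by Proposition~\ref{p:qc} and \eqref{eq:affinoid}, because $G$ has order prime to $p$. Then $\delta=0$ by Lemma~\ref{l:local}. This proves (b), which implies (c) and (d).

If (a) fails, then some finite extension $L|K$ has a cyclic extension of degree $p$. Let $E=\G_m/q^\Z$ be a Tate curve over $L$. By Hilbert 90 and since $\Br(L)[p]=0$, we have
\begin{equation}\label{eq:Tate}
H^1(L,E)[p^\infty]=H^2(L,\Z)[p^\infty]=H^1(L,\Q_p/\Z_p)\neq0.
\end{equation}
So the Weil restriction $A$ of $E$ to $K$ has $H^1(K,A)[p^\infty]\neq0$. By Corollary~\ref{c:WC}, (c) fails for the dual of $A$. Since $K$ is infinite, $A$ is an isogeny factor of the Jacobian $J$ of a geometrically connected smooth projective curve \cite[Theorem 10.1]{Mil86}. As $H^1(K,A)[p^\infty]$ is divisible, this implies $H^1(K,J)[p^\infty]\neq0$. Thus (d) fails as well.
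\end{proof}

\begin{Example}\label{ex:sharp}
Assume that $K$ has a cyclic extension of degree $p$, and let $B$ be a small closed disc in a Tate curve $E$ over $K$. Glue two copies of $E$ along an automorphism of $B$ that does not preserve the line $K\cdot dt/t$. We get a quasi-compact curve $X$ with $H^0(X,\Omega^1)=0$. But Mayer--Vietoris and Lemmas~\ref{l:local} and \ref{l:kernel}.1 give $\Br(X)[p^\infty]=\Br(E)[p^\infty]^2$, which is non-zero by \eqref{eq:Tate} and Corollary~\ref{c:WC}. So Theorem~\ref{t:main}.2 fails without separatedness.

Theorem~\ref{t:main}.1 fails without properness: For the closed bidisc over $C$, we have $\Br_1=0$, but $\HTlog$ is not surjective \cite[Corollary 6.4]{Heu22}.
\end{Example}

\section{The period map}
In this section, we prove Theorem~\ref{t:periods}. Let $X$ be smooth and proper, and let $n=1$, so that $T$ is finite free. Set $W:=H^1_{\an}(X,\O)=\ker\HT$ and $T_0:=\ker(T\to\Lambda)$. Thus $T_0$ is the smallest saturated submodule of $T$ with $W_C\subseteq T_0\otimes C$. In particular, it is $G$-stable.

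\subsection{Period cocycles}
The boundary map of the sequence $0\to T\otimes\mu\to T\otimes(1+\m_C)\to T\otimes C\to0$ of continuous $G$-modules defines a homomorphism
\[c\colon H^1_v(X,\O)\to(T\otimes C)^G\to H^1(G,T\otimes\mu).\]

\begin{Lemma}\label{l:c}
The map $j$ has finite kernel, we have $\partial=\pm j\circ c$, and $c$ is surjective.
\end{Lemma}
\begin{proof}
Let $M=H^1(X_C,\mu)$. The first claim holds because $M/(T\otimes\mu)$ is finite. For an $\O$-torsor $x$ on $X_v$, the class $\partial x$ is that of the $\mu$-gerbe of lifts of $x$ to a $U$-torsor. This gerbe is neutral over $C$ by \eqref{eq:lift}. Its class in $H^1(G,M)$ is therefore, up to sign, the $M$-torsor of isomorphism classes of its objects over $X_C$. As $\log\colon U(X_C)\to\O(X_C)$ is surjective, this torsor is the fibre of $H^1_v(X_C,U)\to H^1_v(X_C,\O)$ over $x$. Computing its cocycle at a point coming from $T\otimes(1+\m_C)$ gives $j(c(x))$.

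Proposition~\ref{p:key} now shows that $\im c$ has finite index in $H^1(G,T\otimes\mu)$. Since this group is divisible, $c$ is surjective.
\end{proof}

The next lemma replaces the theorem of Coates--Greenberg on the image of the Kummer map of an abelian variety. For a related generalisation to de Rham representations, see \cite{Pon20}.

\begin{Lemma}\label{l:W}
The kernel of $H^1(G,T\otimes\mu)\to H^1(G,\Lambda\otimes\mu)$ is $c(W)$.
\end{Lemma}
\begin{proof}
The kernel is the image of $H^1(G,T_0\otimes\mu)$, which contains $c(W)$ since $W\subseteq T_0\otimes C$.

For the converse, we use \cite[Theorem B]{SW13}: The functor $H\mapsto(T_pH,\Lie H\tf)$ is an equivalence from $p$-divisible groups over $\O_C$ to pairs of a finite free $\Z_p$-module $T'$ and a subspace of $T'\otimes C(-1)$. Let $H$ correspond to $(T_0(1),W_C)$. By minimality of $T_0$, there is no non-zero map to the pair $(\Z_p,0)$ attached to $\Q_p/\Z_p$. Thus $H$ is connected, and we view it as a formal Lie group. By functoriality, it carries a semilinear $G$-action. The Cartier pairing gives a homomorphism $H\to T_0\otimes\widehat\G_m$ that is bijective on torsion points. Comparing logarithm sequences as in \cite[\S4]{Tat67}, we get a $G$-equivariant identification
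\[H(\m_C)=\{y\in T_0\otimes(1+\m_C):\log y\in W_C\}.\]
Here $H(\m_2)$ is the open subgroup $\exp(W^+)$, where $W^+:=\m_2\Lie H$. We obtain an exact sequence of discrete $G$-modules
\[0\to T_0\otimes\mu\to E_H\to W_C/W^+\to0.\]
By Lemma~\ref{l:CG}, every class in $H^1(G,T_0\otimes\mu)$ is the boundary of an element of $(W_C/W^+)^G$. It remains to lift this element to $W$. Represent it by $w\in W\otimes_KL$ with $L|K$ finite Galois. For $a\in L$ of trace $1$, we have
\[\Tr(aw)-w=\textstyle\sum_\sigma\sigma(a)(\sigma w-w).\]
Since $W^+=\m W^+$, this lies in $W^+$ if we choose $|a|$ close enough to $1$. Then $\Tr(aw)\in W$ is the desired lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periods}.1]
By Lemmas~\ref{l:c} and \ref{l:W}, the map $c$ induces a surjection
\[H^0(X,\wt\Omega^1)=H^1_v(X,\O)/W\to H^1(G,\Lambda\otimes\mu)\]
with kernel $\HT(\ker c)$. This surjection is the composition of $\per$ with the boundary map of the logarithm sequence for $\Lambda$, so its kernel is also $P(X)$. Finally, $\delta$ vanishes on $\HT(\ker c)$ by Lemmas~\ref{l:delta} and \ref{l:c}.
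\end{proof}

\subsection{Projective varieties}
We now make the assumptions of Theorem~\ref{t:periods}.2 and let $A$ be the Picard variety of $X$. Since $X(K)\neq\emptyset$, we have $A(K)\subseteq\Pic_{\an}(X)$, and there is a Poincar\'e bundle on $X\times A$.

\begin{Lemma}\label{l:Kummer}
We have $\kappa(A(K)\otimes_\Z\Q_p/\Z_p)\subseteq\partial(W)$.
\end{Lemma}
\begin{proof}
Choose a finite affinoid cover $(X_i)$ of $X$ and a polydisc $B\subseteq A$ around $0$. Lift a trivialisation of the Poincar\'e bundle on $X\times\{0\}$ to sections on the $X_i\times B$. After shrinking $B$, these are trivialisations with transition functions in $1+p^2\O^+$. So $\exp H^1(X,p^2\O^+)$ contains an open subgroup $N\subseteq A(K)$. The exponential maps \eqref{eq:log} to the sequence $1\to\mu\to\O^\times\to\O^\times\tf\to1$, whence $\kappa(\exp(w)\otimes p^{-k})=\partial(p^{-k}w)$. It therefore suffices to show that $(A(K)/N)\otimes_\Z\Q_p/\Z_p=0$ for every open subgroup $N$.

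For $L|K$ finite, the norm $A(L)\to A(K)$ is continuous with torsion cokernel. So we may replace $K$ by $L$. By Raynaud uniformisation \cite[\S1]{BL91}, we can then assume that $A(K)$ is a quotient of $R(K)$, where $R$ is an extension of an abelian variety with good reduction $\overline A$ by a split torus of some rank $t$. Let $k$ be the residue field. Then $R(K)$ has a filtration with graded pieces
\[\widehat R(\m),\qquad (k^\times)^t,\qquad \overline A(k),\qquad |K^\times|^t,\]
where $\widehat R$ is a formal Lie group over $\O_K$. The first piece has torsion image in $A(K)/N$. The second and fourth are $p$-divisible as $K$ is perfectoid. The third is torsion or divisible by the assumption on $k$. So none of them contributes after tensoring with $\Q_p/\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periods}.2]
Let $\mathcal K\subseteq\im\kappa$ be the subgroup of classes that vanish on $X_C$. By \eqref{eq:Kummer} and Lemmas~\ref{l:delta} and \ref{l:c}, we have $\delta(\HT(x))=0$ if and only if $j(c(x))\in\mathcal K$. Hence
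\[\im(\HTlog)/P(X)\cong j^{-1}(\mathcal K)/c(W).\]
The quotient of $\mathcal K$ by $\kappa(A(K)\otimes_\Z\Q_p/\Z_p)$ is the kernel of
\[(\Pic_{\an}(X)/A(K))\otimes_\Z\Q_p/\Z_p\to\NS(X_C)\otimes_\Z\Q_p/\Z_p.\]
This kernel is finite, as the map is induced by an inclusion of finitely generated groups. Since $\ker j$ is finite too, Lemma~\ref{l:Kummer} shows that $j^{-1}(\mathcal K)/c(W)$ is finite.

If $X$ is a curve, both kernels vanish: We have $H^1(X_C,\mu)=T\otimes\mu$, and the rational point gives $\Pic_{\an}(X)/A(K)=\NS(X_C)$.
\end{proof}

\begin{Example}\label{ex:Tate}
Let $K$ be the completion of $\Q_p(\mu_{p^\infty})$, fix $\Z_p(1)\cong\Z_p$, and let $X=\G_m/q^\Z$. The class of the cover $\G_m\to X$ is locally trivial in the analytic topology, so it spans the line $W_C$ and generates $T_0$. Restriction to $\{|t|=1\}$ identifies $\Lambda$ with the $\Z_p$-span of the Kummer class of $t$, whose Hodge--Tate image is $\pm dt/t$. Theorem~\ref{t:periods} therefore gives an exact sequence
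\[0\to\Pic_{\an}(X)\to\Pic_v(X)\to\log(1+\m)\cdot\tfrac{dt}t\to0.\]
By \eqref{eq:Tate} and Corollary~\ref{c:WC}, the last term has infinite index in $H^0(X,\Omega^1)=K\cdot dt/t$.
\end{Example}

\end{document}
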